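\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lx}{\lessapprox}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title[Level one half for polynomial moduli]{Level of distribution one half for multivariate polynomial moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an integer polynomial of degree $k$ in $\ell$ variables whose values have few repetitions. We prove a Bombieri--Vinogradov theorem for the squarefree moduli $P(\uq)$, with level of distribution $1/2$ if $\ell\ge 3k/5$ and $12/25$ if $\ell\ge k/2$. Halupczok and Munsch had obtained a level close to $2/5$ for a smaller class of polynomials, and predicted the level $1/2$ for $\ell\ge k/2$. In this whole range we show that, for almost all such moduli up to $x^{1/2-\eps}$, every reduced class contains at least $99.8\%$ of the expected number of primes.
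\end{abstract}

\maketitle

\section{Introduction}

The Bombieri--Vinogradov theorem gives the prime number theorem in progressions for almost all moduli up to $x^{1/2-\eps}$, but it says nothing about a set of moduli as thin as the values of a polynomial. For squares, the level of distribution $2/9$ was obtained by Baier and Zhao \cite{BZ} and the level $1/2$ by Baker \cite{Baker3}. For a general polynomial in one variable Baker \cite{Baker1} has the level $9/20$. Baker, Munsch and Shparlinski \cite{BMS} reached at least $13/28$ for the moduli $\lfloor j^c\rfloor$ with $1<c<2$.

Polynomials $P$ of degree $k$ in $\ell$ variables were considered by Halupczok \cite{Hal} and then by Halupczok and Munsch \cite{HM}. Their result \cite[Theorem 3.2]{HM} has a level between $0.40$ and $0.41$. It requires that the values of $P$ have few repetitions, and that the irreducible factors of $P$ have disjoint sets of variables, each factor having more than half as many variables as its degree. It counts only the moduli at which all the factors are prime. They also observe that a Zhao-type conjecture for the large sieve would give the level $1/2$ as soon as $\ell\ge k/2$. Recent work indicates that such a conjecture cannot hold for all polynomials (see \cite{BCLZ} and the discussion in \cite{Baier}).

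Here we approach the predicted level without an optimal large sieve inequality. Of the above hypotheses we keep only the one on repetitions, and we count all positive squarefree values of $P$. Theorem~\ref{th:BV} gives a Bombieri--Vinogradov theorem for
\[
 P(\uq)\le x^{1/2-\eps}\ \text{ if }\ \ell\ge 3k/5,
 \qquad
 P(\uq)\le x^{12/25-\eps}\ \text{ if }\ \ell\ge k/2.
\]
The first range is the one given by the generalized Riemann hypothesis. For $k/2\le\ell<3k/5$ we fall short of an asymptotic formula at level $1/2$. However, Theorem~\ref{th:lower} gives the lower bound at that level for all $\ell\ge k/2$, with the constant $0.998$ in place of $1$.

In Section~\ref{sec:LS} we weight the large sieve by the local density of the fractions $u/P(\uq)$, so that their clusters cause no loss. The cost is transferred to the other factor of a bilinear form, which is supported on the inverses of an interval. In Section~\ref{sec:bil} we show, using bounds of Weil and Deligne, that such a function cannot concentrate on the clusters. The use of a majorant and its correlations there is inspired by Green and Tao \cite{GT} and by the densification argument of Conlon, Fox and Zhao \cite{CFZ}. The theorems on primes are stated and proved in Section~\ref{sec:BV}.

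\section{A weighted large sieve for polynomial moduli}\label{sec:LS}

\subsection{Notation and conventions}
The parameter $x$ is large, and $\eps>0$ is small and fixed. Implied constants may depend on $P$, on $\eps$ and on an exponent $A$, and need not be effective. We write $U\lx V$ for $|U|\le x^{o(1)}V$, and we use the divisor bound freely. The letter $\delta$ denotes a positive constant depending on $P$ and $\eps$, not always the same one.

The reduced denominator of a rational $\xi$ is $\den(\xi)$. A sequence \emph{has length $N$} if it is supported on $[1,N]$ and is $\lx1$. With $\e(z)=\exp(2\pi iz)$, we put
\[
 \widehat b(\xi)=\sum_m b(m)\e(m\xi),\qquad b[\chi]=\sum_m b(m)\chi(m).
\]
On $\Z/d\Z$ we write $\E_y$ for the average, $\langle f,g\rangle=\E_y f(y)\overline{g(y)}$, and
\[
 \|f\|_2^2=\langle f,f\rangle,\qquad
 \widetilde f(u)=\E_yf(y)\e(-uy/d),\qquad
 \|f\|_*=\sum_{u\bmod d}|\widetilde f(u)|.
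\]

\subsection{Setting of the problem}
As in \cite{HM}, $\uq\sim Q$ means that $\uq\in[Q,2Q)^\ell\cap\Z^\ell$, where $Q\ge1$, and
\[
 r_P^*(Q)=\max_n\#\{\uq\sim Q:\ P(\uq)=n\}.
\]
All statements and proofs remain valid with $[1,Q]^\ell$ in place of the dyadic box.

\begin{setting}\label{set}
The polynomial $P\in\Z[X_1,\dots,X_\ell]$ has degree $k\ge2$, the number $\alpha$ is $1/2$ or $3/5$, and
\[
 r_P^*(Q)\le Q^{\ell-\alpha k+o(1)}\qquad(Q\to\infty).
\]
In particular, this holds if $r_P^*(Q)=Q^{o(1)}$ and $\ell\ge\alpha k$.
\end{setting}

Let $D=C_PQ^k$, where the constant $C_P\ge1$ is such that $|P(\uq)|\le D$ for $\uq\sim Q$. Assume that $D\le x^{1/2-\eps}$. Let $\mathcal Q$ be a set of tuples $\uq\sim Q$ with $P(\uq)$ positive and squarefree, and put
\[
 \E_dF(d)=\frac1{\#\{\uq\sim Q\}}\sum_{\uq\in\mathcal Q}F(P(\uq)).
\]
We write $\PP$ for the corresponding measure, whose total mass is at most $1$. Put $R=x^{1/60}$. Until the end of Section~\ref{sec:bil} we assume that
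\begin{equation}\label{size}
 D>R,\qquad P(\uq)\ge Dx^{-o(1)}\quad(\uq\in\mathcal Q).
\end{equation}
Setting~\ref{set} gives, for all $n$ and all $r\le D$,
\begin{equation}\label{mass}
 \PP(d=n)\lx D^{-\alpha},\qquad \PP(d\equiv n\bmod r)\lx D^{1-\alpha}/r.
\end{equation}

We want to save a power of $x$ in the average of
\[
 \Delta_d(g)=\max_{(c,d)=1}\Big|\sum_{\substack{\chi\bmod d\\ \cond\chi>R}}\overline\chi(c)g[\chi]\Big|.
\]
We need two standard facts about characters modulo $d$. First, $\widetilde\chi(u)=0$ unless $\cond\chi$ divides $\den(u/d)$. Second, M\"obius inversion gives coefficients $c_r\lx1$ such that, for $(n,d)=1$,
\begin{equation}\label{smallchar}
 \sum_{\cond\chi\le R}\chi(n)=\sum_{r\mid d,\ r\le R}c_r\ph(r)\one_{n\equiv1\bmod r}.
\end{equation}
In particular, if $g\lx1$ is supported on an interval of length $Y$, then
\begin{equation}\label{trivial}
 \Delta_d(g)\lx Y+D.
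\end{equation}

\subsection{Distribution of the moduli}

\begin{lemma}\label{lem:moduli}
The following bounds hold, the first two even without \eqref{size}.
\begin{enumerate}
\item[(i)] $\PP(d\le\kappa D)\ll\kappa^{1/k}+1/Q$ for $\kappa>0$.
\item[(ii)] $\PP(r\mid d)\ll r^{-1/(2k)}$ for $r\ge1$.
\item[(iii)] $\E_d(t,d)^{1/2}\lx D^{1/4}$ for $0<|t|\le x^2$.
\item[(iv)] If $R<\den(\xi)\le D$, then $\PP(\|d\xi\|\le\kappa)^{2^k}\lx\kappa+1/R+1/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\mathbf v\in\Z^\ell$ at which the leading form of $P$ takes a value $c\ne0$. The box is covered by $O(Q^{\ell-1})$ progressions $\{\uq_0+t\mathbf v:0\le t\le Q\}$. On each of them $f(t)=P(\uq_0+t\mathbf v)$ has degree $k$ and leading coefficient $c$.

If $|f(t)|\le\kappa D$, then $t$ is within $O(\kappa^{1/k}Q)$ of a complex root of $f$. This gives (i), as in \cite[Lemma 3.4]{HM}. In (ii) we may suppose that $r\le D$ is squarefree. Then $f$ has $O(k^{\omega(r)})$ roots modulo $r$, so that $\PP(r\mid d)\ll k^{\omega(r)}(1/r+1/Q)\ll r^{-1/(2k)}$. For (iii), bound the average by $\sum_{r\mid t}r^{1/2}\PP(r\mid d)^{1/2}$ and use \eqref{mass}.

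For (iv), suppose that $\|f(t)\xi\|\le\kappa$ for $\sigma Q$ values of $t$. By $k$ applications of the Cauchy--Schwarz inequality, this set of values contains $\gg\sigma^{2^k}Q^{k+1}$ cubes $t+\{0,h_1\}+\dots+\{0,h_k\}$. Taking $k$-th differences, we find $\gg\sigma^{2^k}Q^k$ vectors $\mathbf h\in[-Q,Q]^k$ with $\|k!\,c\,h_1\cdots h_k\xi\|\le2^k\kappa$. With $r=\den(\xi)$, the number of such vectors is $\lx Q^{k-1}+(D/r)(\kappa r+1)$.
\end{proof}

\subsection{Large sieve inequality with weights}
For an integer $1\le J\ll x$ we define
\[
 w(t)=\E_d\sum_{0<|j|<J}\frac{J-|j|}{J^2}\one_{t=jd},\qquad
 \lambda(\xi)=\frac2J+\widehat w(\xi).
\]
The function $w$ is even and supported on $0<|t|<JD$. By \eqref{mass},
\begin{equation}\label{wbound}
 \sum_tw(t)\le1,\qquad \sum_tw(t)^2\le\max_tw(t)\lx\frac1{JD^\alpha}.
\end{equation}
In terms of the Fej\'er kernel $\Phi(\xi)=|J^{-1}\sum_{j=1}^J\e(j\xi)|^2$ we have
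\begin{equation}\label{fejer}
 \E_d\Phi(d\xi)+\frac1J\le\lambda(\xi)\le\E_d\Phi(d\xi)+\frac2J.
\end{equation}
It follows that $|\widehat w|\le\lambda\le3$.

\begin{lemma}\label{lem:WLS}
If $b$ is supported on an interval of length $M$, then
\[
 \E_d\sum_{u\bmod d}\frac{|\widehat b(u/d)|^2}{\lambda(u/d)}\ll(M+JD)\sum_m|b(m)|^2.
\]
In particular, $Z_d=\sum_{u\bmod d}\widehat w(u/d)^2/\lambda(u/d)$ satisfies $\E_dZ_d\lx D^{1-\alpha}$.
\end{lemma}

\begin{proof}
Cut $\mathbb R/\Z$ into $\lceil8JD\rceil$ equal arcs. An arc $I$ contains at most one fraction $u/d$ for each $d$. If it contains one, then $\|d\xi\|\le1/(8J)$ for all $\xi\in I$, and so $\Phi(d\xi)\ge1/2$. By \eqref{fejer}, the arc therefore contributes at most $2\sup_I|\widehat b|^2$. The classical large sieve bounds the sum of these suprema. The last assertion is the case $b=w$.
\end{proof}

We deduce a mean value theorem for sequences with one smooth variable.

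\begin{theorem}\label{th:mean}
Let $a$ have length $K\ll x^{2/5}$, let $I\subset[1,L]$ be an interval, and put $b=a*\one_I$. If $M=KL\ll x$, then
\[
 \E_d\sum_{\substack{\chi\bmod d\\ \chi\ne\chi_0}}|b[\chi]|^2\lx M\big(D+KD^{(1-\alpha)/2}+x^{0.49}\big).
\]
\end{theorem}

\begin{proof}
Put $R_1=Mx^{-0.49}$. By the P\'olya--Vinogradov inequality and orthogonality, the characters of conductor at most $R_1$ contribute $\lx R_1(R_1+K)K\ll Mx^{0.42}$. By Bessel's inequality, the others contribute at most
\[
 \sum_{\den(u/d)>R_1}|\widehat b(u/d)|^2.
\]
If $M\le D$, this is $\lx DM$ by Parseval's identity. So let $M>D$.

Put $V_0=K+M^{1/2}$ and let $V\ge V_0$. By Dirichlet's theorem there is a reduced fraction $c/s$ with $s\le V$ and $|u/d-c/s|\le1/(sV)$. The standard estimate \cite[Lemma 2.2]{Vau} gives
\[
 |\widehat b(u/d)|\lx\sum_{n\le K}\min\Big(\frac Mn,\frac1{\|nu/d\|}\Big)\lx\frac Ms+K+s.
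\]
After dividing $a$ by a factor $x^{o(1)}$, we may thus assume that $|\widehat b(u/d)|>V$ implies $\|su/d\|\le1/V$ for some $s\le M/V$. For each $s$, at most $2d/V$ residues $u$ satisfy $0<\|su/d\|\le1/V$. If instead $\|su/d\|=0$, then $R_1<\den(u/d)\le M/V$. This forces $V<M/R_1$ and leaves $\lx M/V$ residues. Summing over dyadic $V$, we see that the terms with $|\widehat b(u/d)|>V_0$ contribute $\lx DM+M^2/R_1$.

If $K\le M^{1/2}$, the remaining terms contribute $O(DM)$. Otherwise take $J=\lceil M/D\rceil$ and $\kappa=4/J+KD^{(1-\alpha)/2}/M$. By Lemma~\ref{lem:WLS}, the terms with $\lambda(u/d)\le\kappa$ contribute $\lx\kappa M^2$ on average. For the other terms $\widehat w\ge\lambda/2$, so there are at most $4Z_d/\kappa$ of them. They contribute $\lx K^2D^{1-\alpha}/\kappa$ on average.
\end{proof}

\section{Bilinear forms with polynomial moduli}\label{sec:bil}

From now on $(\alpha,\theta,\beta)$ is one of the triples
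\begin{equation}\label{triples}
 \Big(\frac35,\frac12,\frac37\Big),\qquad
 \Big(\frac12,\frac{12}{25},\frac37\Big),\qquad
 \Big(\frac12,\frac12,\frac7{16}\Big),
\end{equation}
and $D\le x^{\theta-\eps}$. This section is devoted to the following estimate.

\begin{theorem}\label{th:II}
If $a$ and $b$ have lengths $N$ and $M$, with $M,N\ll x^{1-\beta}$ and $MN\ll x$, then
\[
 \E_d\Delta_d(a*b)\ll x^{1-\delta}.
\]
\end{theorem}

\subsection{Reduction to a problem modulo $d$}
By symmetry, and after increasing the lengths, we may assume that $MN\asymp x$ and $x^\beta\ll N\ll x^{1/2}$. Fix a sufficiently small $\gamma\in(0,\eps/2]$ and put
\[
 H=\max(1,D/N),\qquad J=\lceil Hx^\gamma\rceil.
\]
Then $JD\ll M$. For each $d$, choose a class $c$ attaining the maximum in $\Delta_d(a*b)$, and define a function on $\Z/d\Z$ by
\[
 f=\frac d{N\ph(d)}\sum_{\cond\chi>R}\overline\chi(c)a[\chi]\,\chi.
\]
We have $\Delta_d(a*b)\le N\sum_u|\widetilde f(u)\widehat b(u/d)|$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:WLS} give
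\begin{equation}\label{reduction}
 \E_d\Delta_d(a*b)\lx x\,\big(\E_d\mathcal I(f)\big)^{1/2},\qquad
 \mathcal I(f):=\sum_{u\bmod d}\lambda(u/d)|\widetilde f(u)|^2.
\end{equation}
On the support of $\widetilde f$ we have $\den(u/d)>R$. We combine \eqref{fejer} with the bound $\Phi(\xi)\le(J\|\xi\|)^{-2}$ and with Lemma~\ref{lem:moduli}(iv) for $\kappa=x^{-\gamma/2}$. This shows that, for some fixed $\eta>0$,
\begin{equation}\label{minor}
 \lambda(u/d)\le x^{-\eta}\quad\text{whenever }\widetilde f(u)\ne0.
\end{equation}

Next we construct a majorant for $f$. Fix a Schwartz function $W\ge0$ with $W\ge1$ on $[0,1]$, whose Fourier transform $\mathcal W$ is supported in $(-1,1)$. Put $C=1+\mathcal W(0)$ and
\[
 \nu=C+\nu_0,\qquad
 \nu_0(y)=\one_{(y,d)=1}\sum_{0<|h|\le H}\mathcal W(hN/d)\,\e(hc\overline y/d).
\]
By Poisson summation, for $(y,d)=1$,
\[
 \nu(y)=1+\frac dN\sum_{ny\equiv c\bmod d}W(n/N).
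\]
Hence $1\le\nu\ll H$. Moreover, if $r\mid d$ and $r\le N$, then the mean of $\nu$ over any class modulo $r$ is $O(1)$. By \eqref{smallchar}, $f(y)$ differs from $(d/N)\sum_{ny\equiv c}a(n)$ by $\lx1$. Therefore $f\lx\nu$.

Write $f=f_0+g$, where $f_0$ collects the frequencies with $\den(u/d)\le N$. By M\"obius inversion, $f_0$ is a linear combination, with coefficients $\lx1$, of the means of $f$ over classes modulo $r$, where $r\mid d$ and $r\le N$. Thus $f_0\lx1$, and $\mathcal I(f_0)\lx x^{-\eta}$ by \eqref{minor}. If $N\ge D$, then $g=0$ and we are done. So let $H=D/N>1$. From \eqref{triples} we get
\begin{equation}\label{Hrange}
 H^7\le D\quad\text{in all cases},\qquad H^8\ll Dx^{-7\eps}\quad\text{if }\alpha=1/2.
\end{equation}
After dividing $g$ by a factor $x^{o(1)}$ we have $|g|\le\nu$. It remains to prove that
\begin{equation}\label{goal}
 \E_d\mathcal I(g)\ll x^{-\delta}.
\end{equation}

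\subsection{Exponential sums attached to the majorant}

\begin{lemma}\label{lem:corr}
For all integers $t$,
\begin{equation}\label{pair}
 \E_y\nu(y)\nu(y+t)\lx1+H(t,d)^{1/2}D^{-1/2}.
\end{equation}
If $(t,d)\le G$ and $(t+s,d)\le G$, then the correlation
\[
 \mathcal K=\E_y\nu(y)\nu(y+s)\nu_0(y-t)\nu_0(y-t')
\]
satisfies
\[
 \mathcal K\lx
 \begin{cases}
 GD^{-1/2}\big(H^4+H^2(t-t',d)^{1/2}\big)&\text{if }t\ne t',\\
 GD^{-1/2}\big(H^4+H^2(s,d)^{1/2}\big)+H&\text{if }t=t'.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Expanding $\mathcal K$, we meet complete sums with the phases $c\mathcal F(y)/d$, where
\[
 \mathcal F(Y)=\frac{h_1}Y+\frac{h_2}{Y+s}+\frac{h_3}{Y-t}+\frac{h_4}{Y-t'},
 \qquad|h_i|\le H,\quad h_3h_4\ne0.
\]
By Weil's bound \cite[Theorem 2]{MM}, the exponential sum modulo $p$ of a nonconstant rational function with at most four poles, all simple, is $O(p^{1/2})$. So the average over $y$ is $\lx(d_0/D)^{1/2}$, where $d_0$ is the product of the primes $p\mid d$ modulo which $\mathcal F$ vanishes identically.

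The sum of the residues shows that $d_0\mid h_1+h_2+h_3+h_4$. The residue at $Y=t$ shows that a prime $p\mid d_0$ with $p\nmid h_3t(t+s)$ divides both $t-t'$ and $h_3+h_4$. We distinguish four cases.
\begin{itemize}
\item If $h_3+h_4\ne0$, then $d_0\le G^2(h_3,d)(h_3+h_4,d)$. These terms contribute $\lx GH^4D^{-1/2}$.
\item If $h_3+h_4=0\ne h_1+h_2$, then $d_0\le(h_1+h_2,d)$. These terms contribute $\lx H^3D^{-1/2}$.
\item If both sums vanish and $t\ne t'$, there are $O(H^2)$ terms, and we use $d_0\le G^2(h_3,d)(t-t',d)$.
\item If both sums vanish and $t=t'$, then $d_0\mid h_1s$. We use this for $h_1\ne0$, and bound the $O(H)$ terms with $h_1=0$ trivially.
\end{itemize}
This proves the bounds for $\mathcal K$. In \eqref{pair} the phase is $h_1/Y+h_2/(Y+t)$. Here $d_0\mid h_1+h_2$, and $d_0\mid h_1t$ if $h_1+h_2=0$. The claim follows since $H^2\le D^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:fourier}
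We have
\[
 |\widetilde\nu_0(u)|^2\lx H^2D^{-2}\den(u/d),\qquad
 \sum_{u\bmod d}|\widetilde\nu_0(u)|^6\lx H^3D^{-2}.
\]
\end{lemma}

\begin{proof}
In terms of Kloosterman sums,
\[
 \widetilde\nu_0(u)=\frac1d\sum_{0<|h|\le H}\mathcal W(hN/d)S(hc,-u;d).
\]
Since $d$ is squarefree, Weil's bound gives $S(hc,u;d)\lx(h,d)\den(u/d)^{1/2}$. This proves the first estimate.

For the second we expand the sixth power, recalling that Kloosterman sums are real. The sum over $u$ factors into the sums
\[
 \Sigma_p=\sum_{u\bmod p}\ \prod_{i=1}^6S(h_ic_p,u;p)\qquad(p\mid d),
\]
where $c_p$ is a unit modulo $p$. If $p\nmid h_1\cdots h_6$, then $\Sigma_p\ll p^4$. If in addition some class modulo $p$ occurs an odd number of times among the $h_i$, then $\Sigma_p\ll p^{7/2}$. This is \cite[Corollary 1.6]{FKM} for the Kloosterman sheaf of rank two, and rests on the work of Deligne and Katz. If $p$ divides exactly $m\ge1$ of the $h_i$, then Weil's bound gives $\Sigma_p\ll p^m+p^{7/2}\ll p^{(7+m)/2}$.

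Suppose that one of the integers $h_i$, say $h_1$, differs from all the others. Then
\[
 \prod_{p\mid d}\Sigma_p\lx d^{7/2}(h_1,d)^{1/2}\prod_{i=2}^6(h_i,d)^{1/2}(h_i-h_1,d)^{1/2},
\]
and these tuples contribute $\lx d^{7/2}H^6$. For the other tuples we use the bound $d^4\prod_i(h_i,d)^{1/2}$. They contribute $\lx d^4H^3$, because $\sum_{0<|h|\le H}(h,d)^{m/2}\lx H^{m/2}$ for $m\ge2$. It remains to divide by $d^6$ and to use $H^6\le D$.
\end{proof}

Define the operator $Tg(y)=\sum_tw(t)g(y+t)$, which multiplies $\widetilde g(u)$ by $\widehat w(u/d)$. Put $F=Tg$. Since $\|g\|_2^2\ll H$, we have
\begin{equation}\label{Ig}
 \mathcal I(g)=\langle F,g\rangle+O(x^{-\gamma}).
\end{equation}
From $(jd',d)\le(j,d)(d',d)$ and Lemma~\ref{lem:moduli}(iii), applied to the average over $d'$, we get $\sum_tw(t)(t,d)^{1/2}\lx D^{1/4}$. So \eqref{pair} and \eqref{minor} show that, for every $d$,
\begin{equation}\label{apriori}
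 \mathcal I(g)\lx1,\qquad\|F\|_2^2\le x^{-\eta}\mathcal I(g)\lx x^{-\eta}.
\end{equation}
Thus any power saving over the first of these bounds will do. For an arbitrary function $F_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 |\langle F_1,g\rangle|^2\ll\langle\nu,|F_1|^2\rangle=C\|F_1\|_2^2+\langle\nu_0,|F_1|^2\rangle.
\end{equation}
We now estimate the last term in two different ways.

\subsection{Proof of Theorem~\ref{th:II} for $\alpha=1/2$}
Put $G=x^\gamma$. Write $w=w_1+w_2$, where $w_1$ is the restriction of $w$ to the $t$ with $(t,d)\le G$, and split $F=F_1+F_2$ accordingly. Lemma~\ref{lem:moduli}(ii), summed over the divisors of $t$, gives $\E_d\sum_tw_2(t)\lx G^{-1/(2k)}$. Hence, by \eqref{pair} and Lemma~\ref{lem:moduli}(iii),
\[
 \E_d\big(|\langle F_2,g\rangle|+\|F_2\|_2^2\big)\lx G^{-1/(2k)}+HD^{-1/4}+H\max w\ll x^{-\delta}.
\]
In view of \eqref{Ig}--\eqref{CS}, it suffices to show that $\E_d|\langle\nu_0,|F_1|^2\rangle|\ll x^{-\delta}$. We have
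\[
 \langle\nu_0,|F_1|^2\rangle=\sum_{|s|<2JD}\E_y\,g(y)\overline{g(y+s)}\,Y_s(y),
\]
where
\[
 Y_s(y)=\sum_tw_1(t)w_1(t+s)\nu_0(y-t).
\]
Here $s$ and $t$ are integers, not classes modulo $d$. The term $s=0$ is $\ll H^2\max w\lx HD^{-1/2}$. For $0<|s|<2JD$ put
\[
 \rho(s)=\frac1{JD}+\sum_tw(t)w(t+s).
\]
This weight does not depend on $d$, and $\sum_s\rho(s)\ll1$. For $s\ne0$ we also have $\E_d\E_y\nu(y)\nu(y+s)\lx1$. We bound $|g|$ by $\nu$ and apply the Cauchy--Schwarz inequality. The terms with $s\ne0$ then contribute $\lx\Sigma^{1/2}$ on average, where
\[
 \Sigma=\sum_{0<|s|<2JD}\frac1{\rho(s)}\,\E_d\E_y\,\nu(y)\nu(y+s)Y_s(y)^2.
\]
We expand the square and apply Lemma~\ref{lem:corr}. We then replace $w_1$ by $w$, and average over $d$ with Lemma~\ref{lem:moduli}(iii). This gives
\[
 \Sigma\lx G\Big(\frac{H^4}{D^{1/2}}+\frac{H^2}{D^{1/4}}\Big)\sum_s\rho(s)
 +H\sum_s\frac1{\rho(s)}\sum_tw(t)^2w(t+s)^2.
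\]
The first term is $O(x^{-\eps})$ by \eqref{Hrange}. By \eqref{wbound}, the second is at most
\[
 HJD\Big(\sum_tw(t)^2\Big)^2\lx\frac HJ\le x^{-\gamma}.
\]
This proves \eqref{goal} for $\alpha=1/2$.\qed

\subsection{Proof of Theorem~\ref{th:II} for $\alpha=3/5$}
Now $H$ may be as large as $D^{1/7}$, and the bound for $\mathcal K$ is too weak. We use Lemma~\ref{lem:fourier} instead, together with a count of the large values of $\widehat w$. Put $Z=D^{2/5}$.

\begin{lemma}\label{lem:large}
For each $d$ and $\kappa>0$, the number of $u\bmod d$ with $\den(u/d)>N$ and $|\widehat w(u/d)|\ge\kappa$ is $\lx(Z/H)^{6/5}\kappa^{-12/5}$.
\end{lemma}

\begin{proof}
Fix $r\mid d$ with $r>N$, and let $U$ be the set of units $u$ modulo $r$ with $|\widehat w(u/r)|\ge\kappa$. Then
\[
 \kappa|U|\le\frac2J\sum_{u\in U}\sum_{1\le j<J}\big|\E_{d'}\e(jud'/r)\big|.
\]
By \eqref{mass}, $\sum_{v\bmod r}|\E_{d'}\e(vd'/r)|^2\lx Z$. Therefore $\kappa^2|U|^2\lx J^{-2}Z\mathcal E$, where $\mathcal E$ counts the solutions of $ju\equiv j'u'\pmod r$ with $u,u'\in U$ and $1\le j,j'<J$.

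In each solution $(j,r)=(j',r)=m$, say. For given $m$, the number of solutions is the mean of $|X(\chi)Y(\chi)|^2$ over $\chi\bmod r/m$, where $X(\chi)=\sum_{u\in U}\chi(u)$ and $Y(\chi)=\sum_{j<J/m}\chi(j)$. The mean of $|X|^2$ is at most $m|U|$. Since $r>N\ge H^6$, the mean of $|Y|^{12}$ is
\[
 \lx(J/m)^6(1+J^6/r)\ll(x^\gamma J/m)^6.
\]
By H\"older's inequality and $|X|\le|U|$, the number of solutions is
\[
 \lx(m|U|)^{5/6}|U|^{1/3}x^\gamma J/m.
\]
Hence $\mathcal E\lx x^\gamma J|U|^{7/6}$, and so $\kappa^2|U|^{5/6}\lx Z/H$.
\end{proof}

By Lemma~\ref{lem:WLS} and \eqref{apriori}, the moduli with $Z_d>x^\gamma Z$ contribute $\lx x^{-\gamma}$ to \eqref{goal}. Fix $d$ with $Z_d\le x^\gamma Z$. By \eqref{Ig}--\eqref{CS}, it is enough to prove that $\langle\nu_0,|F|^2\rangle\ll x^{-\delta}$. First note that
\begin{equation}\label{wiener}
 \|F\|_*^2\le Z_d\,\mathcal I(g)\lx x^\gamma Z.
\end{equation}

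Next we show that $F$ is essentially bounded. We have $|F|\le T\nu\le C+V$, where $V=|T\nu_0|\ll H$. Lemma~\ref{lem:fourier} gives
\[
 \|V\|_2^2\lx\frac{H^2}D\sum_{u\bmod d}\widehat w(u/d)^2\,\frac{\den(u/d)}D.
\]
Put $\kappa=Z^{1/7}H^{-6/7}\ge1/H$. The terms with $\den(u/d)\le N$ or with $|\widehat w(u/d)|\le\kappa$ contribute $O(\kappa Z_d)$ to the sum. By Lemma~\ref{lem:large} and dyadic summation, the others contribute $\lx(Z/H)^{6/5}\kappa^{-2/5}=\kappa Z$. Thus
\begin{equation}\label{Vbound}
 \|V\|_2^2\lx x^\gamma(HZ)^{8/7}D^{-1}\le x^\gamma D^{-93/245}.
\end{equation}

Put $\epsilon_1=x^{-2\gamma}/Z$ and $\epsilon_2=\max(\epsilon_1,H^{3/4}D^{-1/2})$. We split $\nu_0=\nu_1+\nu_2+\nu_3$ according to the size of the Fourier coefficients.

\medskip
\textbf{First region:} $|\widetilde\nu_0(u)|\le\epsilon_1$. By \eqref{wiener},
\[
 |\langle\nu_1,|F|^2\rangle|\le\epsilon_1\|F\|_*^2\lx x^{-\gamma}.
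\]

\textbf{Second region:} $\epsilon_1<|\widetilde\nu_0(u)|\le\epsilon_2$. We may assume that $\epsilon_2>\epsilon_1$, so that $\epsilon_2^2\le D^{-11/14}$. The sixth moment in Lemma~\ref{lem:fourier} gives $\|\nu_2\|_2^2\lx B$, where
\[
 B=\epsilon_1^{-4}H^3D^{-2}=x^{8\gamma}H^3/Z\le x^{8\gamma}D^{1/35}.
\]
Put $\kappa'=x^{-\gamma}/B$. Write $F=F'+F''$, where $F'$ collects the frequencies with $|\widehat w(u/d)|>\kappa'$. Then $\|F''\|_2^2\le\kappa'\mathcal I(g)\lx\kappa'$. The frequencies of $g$ have denominators exceeding $N$, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:large} give
\begin{align*}
 \|F'\|_*^2&\le\mathcal I(g)\sum_{\substack{\den(u/d)>N\\ |\widehat w(u/d)|>\kappa'}}|\widehat w(u/d)|
 \lx(Z/H)^{6/5}\kappa'^{\,-7/5}\\
 &=x^{O(\gamma)}H^3Z^{-1/5}\le x^{O(\gamma)}D^{61/175}.
\end{align*}
Together with \eqref{wiener}, this yields
\[
 |\langle\nu_2,F'\overline F\rangle|^2\le\epsilon_2^2\|F'\|_*^2\|F\|_*^2\lx x^{O(\gamma)}D^{-13/350}.
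\]
On the other hand, we have pointwise
\[
 |F''F|\le C|F''|+V(|F|+|F'|)\ll|F''|+V(H+\|F'\|_*).
\]
Since $H^2\le D^{61/175}$, it follows from \eqref{Vbound} that
\begin{align*}
 |\langle\nu_2,F''\overline F\rangle|^2
 &\lx B\kappa'+x^{O(\gamma)}D^{1/35-93/245+61/175}\\
 &=x^{-\gamma}+x^{O(\gamma)}D^{-3/1225}.
\end{align*}
Both bounds are $O(x^{-\delta})$ if $\gamma$ is small enough.

\medskip
\textbf{Third region:} $|\widetilde\nu_0(u)|>\epsilon_2$. Here $\|\nu_3\|_2^2\lx\epsilon_2^{-4}H^3D^{-2}\le1$. Since $|F|^2\ll|F|+HV$, the bounds \eqref{apriori} and \eqref{Vbound} give
\[
 |\langle\nu_3,|F|^2\rangle|^2\lx x^{-\eta}+x^\gamma D^{-23/245}.
\]
This completes the proof of Theorem~\ref{th:II}.\qed

\section{Bombieri--Vinogradov-type theorems with polynomial moduli}\label{sec:BV}

With the usual notation $\psi(y;d,c)$ and $\pi(y;d,c)$, put
\[
 E(x;d)=\sup_{y\le x}\max_{(c,d)=1}\Big|\psi(y;d,c)-\frac y{\ph(d)}\Big|.
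\]
Our main results are the following.

\begin{theorem}[A Bombieri--Vinogradov theorem]\label{th:BV}
Let $P$ and $\alpha$ be as in Setting~\ref{set}. Put $\theta=1/2$ if $\alpha=3/5$, and $\theta=12/25$ if $\alpha=1/2$. For all $A,\eps>0$ and $Q^k\le x^{\theta-\eps}$, we have
\[
 \sum_{\substack{\uq\sim Q\\ P(\uq)>0}}\mu^2(P(\uq))\frac{\ph(P(\uq))}{Q^\ell}E(x;P(\uq))
 \ll_{A,\eps,P}\frac x{(\log x)^A}.
\]
\end{theorem}

\begin{theorem}[A lower bound at level $1/2$]\label{th:lower}
Let $P$ be as in Setting~\ref{set} with $\alpha=1/2$. Let $A,\eps>0$ and $Q^k\le x^{1/2-\eps}$. Then, apart from $O(Q^\ell(\log x)^{-A})$ exceptions, every $\uq\sim Q$ with $P(\uq)$ positive and squarefree satisfies
\[
 \pi(x;P(\uq),c)\ge0.998\,\frac{\pi(x)}{\ph(P(\uq))}\qquad\text{for all $c$ coprime to $P(\uq)$.}
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 3.2]{HM} imply that $r_P^*(Q)=Q^{o(1)}$ and $\ell>k/2$. The weight used there is at most $\mu^2(P(\uq))(\log x)^{O(1)}$. So Theorem~\ref{th:BV} contains that result, and extends its range for every polynomial to which it applies. Setting~\ref{set} with $\alpha=1/2$ also holds for every quadratic polynomial, since $r_P^*(Q)\ll Q^{\ell-1}$.
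\end{remark}

We need three lemmas. The first deals with small conductors and does not require \eqref{size}.

\begin{lemma}\label{lem:small}
For $x^{1/8}\le Y\le x$ and any $A>0$,
\[
 \E_d\sum_{\substack{\chi\bmod d\\ 1<\cond\chi\le R}}\sup_{y\le Y}|\psi(y,\chi)|\ll Y(\log x)^{-A}.
\]
The same holds with $\sum_{p\le y}\chi(p)$ in place of $\psi(y,\chi)$.
\end{lemma}

\begin{proof}
There are at most $R^2\le Y^{4/15}$ characters in the sum. So we may pass to primitive characters, and the second assertion follows from the first by partial summation. A primitive character modulo $r$ has weight $\PP(r\mid d)\ll r^{-1/(2k)}$. By Vaughan's mean value theorem \cite[Chapter 28]{Dav}, the conductors in $(T,2T]$ contribute
\[
 \ll T^{-1/(2k)}\big(Y+Y^{5/6}T+Y^{1/2}T^2\big)(\log x)^4\ll T^{-1/(2k)}Y(\log x)^4.
\]
We use this when $T$ exceeds a large power of $\log x$, and the Siegel--Walfisz theorem otherwise.
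\end{proof}

Call a sequence $g$ \emph{negligible} if $\E_d\sup_{y\le x}\Delta_d(g\one_{[1,y]})\ll x^{1-\delta}$. To the three triples in \eqref{triples} we attach $\sigma=2/5$, $2/5$ and $3/8$ respectively. In each case
\begin{equation}\label{sigma}
 \sigma+\theta(1-\alpha)/2=1-\theta.
\end{equation}

\begin{lemma}\label{lem:neg}
Assume \eqref{size} and $D\le x^{\theta-\eps}$. The following sequences are negligible, uniformly in their coefficients.
\begin{enumerate}
\item[(I)] $a*a'*v$, where the factors have lengths $K\ll x^\sigma$, $K'\ll x^\beta$ and $L$, with $KK'L\ll x$, and $v$ has total variation $\lx1$.
\item[(II)] $a*b$, where $a$ and $b$ are as in Theorem~\ref{th:II}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be one of these sequences and put $g_t(n)=g(n)n^{it}$. We claim that
\begin{equation}\label{twist}
 \E_d\Delta_d(g_t)\ll(1+|t|)x^{1-\delta}\qquad(t\in\mathbb R).
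\end{equation}
In case (II) this follows from Theorem~\ref{th:II}. In case (I), partial summation replaces $v(n)n^{it}$ by the indicator of an interval, at the cost of a factor $\lx1+|t|$. By orthogonality, $\sum_\chi|a'[\chi]|^2\lx x^\theta K'$. By Theorem~\ref{th:mean} and \eqref{sigma}, the corresponding mean value for the product of the other two factors is $\lx KLx^{1-\theta-\eps/5}$. So \eqref{twist} follows from the Cauchy--Schwarz inequality.

Now replace $\one_{[1,y]}(n)$ by $\Omega(\log(n/y))$. Here $\Omega$ is a smooth cutoff which equals $1$ on $[-\log x,0]$ and is supported in $[-\log x-1,x^{-\delta/3}]$. By \eqref{trivial}, the error is $\lx x^{1-\delta/3}$. The Fourier transform of $\Omega$ has $L^1$ norm $\lx x^{\delta/3}$ for the measure $(1+|t|)\,dt$. Fourier inversion and \eqref{twist} complete the proof, since $y$ then occurs only through the factor $y^{-it}$.
\end{proof}

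The last lemma is a variant of \cite[Lemma 3.1]{Poly}.

\begin{lemma}\label{lem:comb}
Let $t_1,\dots,t_n\ge0$ have sum $1$ and no subsum in $[\beta,1-\beta]$. Let $s_1\ge\dots\ge s_r$ be the terms exceeding $1-2\beta$, and let $s_0$ be the sum of the others. Then there is $1\le j\le r$ such that
\[
 \sigma_1=s_2+\dots+s_j,\qquad\sigma_2=s_{j+1}+\dots+s_r
\]
satisfy $s_0+\max(\sigma_1,\sigma_2)<\beta$, and the following hold.
\begin{enumerate}
\item[(a)] If $\beta=3/7$, then $\min(\sigma_1,\sigma_2)\le2/5$.
\item[(b)] Let $\beta=7/16$. Suppose that all $t_i>1/8$ and that $\min(\sigma_1,\sigma_2)>3/8$. Then all $t_i<1/4$. Moreover, either $n=5$ and $s_4+s_5>3/8$, or $n=7$ and $s_1+s_2+s_3<7/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subsum \emph{low} if it is less than $\beta$. Exactly one of a subsum and its complement is low. A subsum which exceeds a low one by at most $1-2\beta$ is again low. Hence $s_1+\dots+s_r$ is not low. Let $j$ be minimal such that $s_1+\dots+s_j$ is not low. Its complement $s_0+\sigma_2$ is low. The subsum $\sigma_1\le s_1+\dots+s_{j-1}$ is low, and adding the small terms one at a time shows that $s_0+\sigma_1$ is low.

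In (a), each $\sigma_i$ has at most two terms. Their minimum $m$ satisfies $m\le2s_1$ and $2m+s_1\le1$, so $m\le2/5$.

In (b), we have $s_1=1-\sigma_1-\sigma_2<1/4$. Each $\sigma_i$ has two or three terms, so $5\le n\le7$. Exchanging two terms changes a subsum by less than $1/8$, so lowness depends only on the number of terms. This rules out $n=6$. Finally $j=3$ if $n=5$, and $j=4$ if $n=7$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:BV}}
After decreasing $\eps$ we may assume that $D\le x^{\theta-\eps}$. Expand $\psi(y;d,c)$ in characters. The prime number theorem and Lemma~\ref{lem:small} handle the conductors up to $R$, which finishes the proof if $D\le R$. If $D>R$, we discard the moduli $d\le D(\log x)^{-k(A+1)}$, using Lemma~\ref{lem:moduli}(i) and the trivial bound $\ph(d)E(x;d)\ll x\log x$. Then \eqref{size} holds, and we must show that $\Lambda$ is negligible. We take $\beta=3/7$.

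Heath-Brown's identity \cite{HBid} states that on $[1,x]$
\[
 \Lambda=\sum_{j=1}^8(-1)^{j-1}\binom8j\big(\mu\one_{[1,x^{1/8}]}\big)^{*j}*1^{*(j-1)}*\log.
\]
Split each variable into dyadic ranges $(N_i/2,N_i]$. This gives $(\log x)^{O(1)}$ convolutions with $X=\prod_iN_i\ll x$. Those with $X\le x^{9/10}$ are negligible by \eqref{trivial}. For the others, write $N_i=X^{t_i}$. A factor with $t_i>1/7$ is then the restriction of $1$ or $\log$ to an interval.

If some subsum of the $t_i$ lies in $[3/7,4/7]$, the convolution is of type (II). Otherwise we apply Lemma~\ref{lem:comb}(a). Let $v$ be the factor corresponding to $s_1$, let $a$ correspond to the smaller of $\sigma_1$ and $\sigma_2$, and let $a'$ be the convolution of the remaining factors. This is of type (I).\qed

\subsection{Proof of Theorem~\ref{th:lower}}
We use the third triple in \eqref{triples} and construct a minorant for the primes. The treatment of the sifted variable below is that of Harman's sieve \cite[Chapter 3]{Har}. A minorant which loses only products of five primes was used by Baker and Irving \cite{BI}. As before, we may assume \eqref{size} unless $D\le R$, in which case every sequence is negligible.

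Put $z=4x^{1/8}$, and let $\varrho$ be the indicator of the integers $n>1$ with no prime factor up to $z$. Linnik's identity reads
\[
 \varrho(n)\frac{\Lambda(n)}{\log n}=\sum_{j=1}^7\frac{(-1)^{j-1}}j\varrho^{*j}(n)\qquad(1<n\le x).
\]
The left side differs from the indicator of the primes at $O(x^{1/2})$ integers. This difference is negligible because $Dx^{1/2}\le x^{1-\eps}$.

We insert a smooth dyadic partition of unity $\Psi(n_i/N_i)$ in each variable, with $\Psi\ge0$ supported in $[1/2,2]$. Only the pieces with $N_i>z/2$ and $X=\prod_iN_i\le2^7x$ matter. Writing $N_i=X^{t_i}$, we thus have $t_i>1/8$. A piece with a subsum in $[7/16,9/16]$ is of type (II). To the other pieces we apply Lemma~\ref{lem:comb}.

Suppose first that $\min(\sigma_1,\sigma_2)\le3/8$. Then the piece is $a*a'*\varrho_1$, where $a$ and $a'$ have lengths $K\ll x^{3/8}$ and $K'\ll x^{7/16}$, with $KK'N_1\ll x$, and
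\[
 \varrho_1(n)=\Psi(n/N_1)\sum_{\substack{hm=n\\ p^+(h)\le z}}\mu(h).
\]
Here $p^+$ and $p^-$ denote the largest and smallest prime factors, and $p^+(1)=1$. Put $U=\max(1,x^{7/16}/K')$.

For $h\le U$, we split $h$ dyadically and separate $h$ from $m$ in $\Psi$ by Mellin inversion. Joining $h$ to $a'$ gives sequences of type (I), up to a factor $1+|t|$ which is absorbed by the decay of the Mellin transform.

A squarefree $h>U$ has a unique factorization $h=h_1h_2$ with
\[
 h_1/p^-(h_1)\le U<h_1,\qquad p^+(h_2)<p^-(h_1).
\]
Then $U<h_1\le Uz$. We split $h_1$ dyadically, restrict $h_2m$ to the resulting range, and remove $\Psi$ by Mellin inversion. The condition $p^+(h_2)<p^-(h_1)$ is separated by
\[
 \one_{u<v}=\int_0^1\e((v-u)\xi)\sum_{1\le i\le z}\e(-i\xi)\,d\xi\qquad(1\le u,v\le z),
\]
at the cost of a factor $O(\log x)$. Joining $h_1$ to $a'$, and $h_2m$ to $a$, gives two factors of length $O(x^{9/16})$. This is of type (II). So the piece is negligible.

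By Lemma~\ref{lem:comb}(b), the remaining pieces have $j=5$ or $j=7$, and so they occur with a positive sign. Their variables are at most $2X^{1/4}<z^2$, and so are prime. Let $\mathcal B\ge0$ be the sum of these pieces, with their coefficients $1/j$. We have shown that the minorant
\[
 \varpi=(\one_{\mathrm{primes}}-\mathcal B)\one_{[1,x]}
\]
is negligible. Further, Lemma~\ref{lem:small} gives
\[
 \E_d\sum_{1<\cond\chi\le R}|\varpi[\chi]|\ll x(\log x)^{-A-1}.
\]
To apply that lemma to a piece of $\mathcal B$, we fix $p_2,\dots,p_j$ and sum over $z<p_1\le x/(p_2\cdots p_j)$ by parts. Now $\ph(d)\pi(x;d,c)\ge\sum_\chi\overline\chi(c)\varpi[\chi]$. By Markov's inequality, the theorem will therefore follow from
\begin{equation}\label{loss}
 \sum_{n\le x}\mathcal B(n)\le0.0017\,\pi(x).
\end{equation}

By the prime number theorem, the left side is at most $(I_5+I_7+o(1))\pi(x)$, where
\[
 I_j=\frac1j\int_{\mathcal R_j}\frac{dt_1\cdots dt_{j-1}}{t_1\cdots t_j}.
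\]
Here $\mathcal R_j$ consists of the vectors with sum $1$ and all $t_i\ge1/8$ whose decreasing rearrangement satisfies $s_4+s_5\ge3/8$ if $j=5$, and $s_1+s_2+s_3\le7/16$ if $j=7$.

For $j=5$ put $u_i=s_i-s_{i+1}\ge0$. This change of variables has Jacobian $5$, and the condition becomes $2u_1+4u_2+6u_3+3u_4\le1/8$. Counting the $5!$ orderings, we find that $\mathcal R_5$ has volume $1/(144\cdot8^4)$. Also $s_5=(1-u_1-2u_2-3u_3-4u_4)/5\ge1/6$, so that $t_1\cdots t_5\ge6^{-4}/3$. Hence $I_5\le27/20480<0.00132$.

For $j=7$ we have $s_2+s_3\ge(1-s_1)/3$, so that $s_1\le5/32$. Thus $\mathcal R_7$ lies in a simplex of volume $(3/32)^6/6!$, and $I_7\le8^7(3/32)^6/7!<0.00029$. This proves \eqref{loss}.\qed

\subsection{Conjectural level of distribution}
The proof shows what remains of the prediction in \cite[Section 3.1]{HM}. For $k/2\le\ell<3k/5$, the only terms that we cannot treat at level $1/2$ are the products of five or seven primes of nearly equal size counted by $\mathcal B$. We do not know how to prove their equidistribution at this level.

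\subsection{Choice of admissible polynomials}
Incomplete norm forms satisfy $r_P^*(Q)=Q^{o(1)}$, by the divisor bound in number fields (see \cite[Section 3.3]{HM}). So the exponents $2/5$ and $72/179$ obtained there for shifted primes can both be raised to $1/2$.

\begin{cor}
Let $\omega$ be an algebraic integer of degree $k$, let $3k/4\le\ell<k$, and put
\[
 P(\uq)=N_{\mathbb Q(\omega)/\mathbb Q}\big(q_1+q_2\omega+\dots+q_\ell\omega^{\ell-1}\big).
\]
For every $\eps>0$ there are infinitely many primes $p$ for which $p-1$ is divisible by a prime $P(\uq)\ge p^{1/2-\eps}$. The same holds for $P(\uq)=q_1^3+2q_2^3$.
\end{cor}

\begin{proof}
By the theorems of Maynard \cite[Theorem 1.1]{May} and Heath-Brown \cite{HB}, $P(\uq)$ is prime for at least $Q^\ell(\log Q)^{-O(1)}$ tuples $\uq\in[1,Q]^\ell$. Apply Theorem~\ref{th:lower} to this box, with $x^{1/2-\eps/2}=Q^k$ and with $A$ large. By Lemma~\ref{lem:moduli}(i), one of these tuples is not exceptional and has $P(\uq)\ge x^{1/2-\eps}$. It remains to take $c=1$ and to let $Q\to\infty$.
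\end{proof}

\end{document}
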